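\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\esslim}{ess\,lim}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
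\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\bdy}{\partial}
\newcommand{\setm}{\setminus}
\newcommand{\px}{{p(\cdot)}}
\newcommand{\Cpx}{C_{p(\cdot)}}
\newcommand{\CP}{C_\Phi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{The Kellogg property for $\px$-harmonic functions:\\
the sharp modulus of continuity of the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
We determine the moduli of continuity $\om$ for which the Kellogg property
holds for all bounded exponents $p\ge p_0>1$ on $\R^n$ with modulus $\om$.
For $p_0<n$ the necessary and sufficient condition is
$\int_0^1 r^{\om(r)/p_0-1}\,dr=\infty$, while for $p_0\ge n$ no continuity is
needed. When the condition fails, the irregular boundary points of a
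rectangular box can have positive capacity.

The sufficiency follows from a pointwise result, valid for measurable exponents
and for generalized Orlicz growth. We also characterize the points at which the
trichotomy between regular, semiregular and strongly irregular boundary points
holds for a measurable exponent.
}

\bigskip
\noindent
{\small \emph{Key words and phrases}:
capacity, generalized Orlicz growth, Kellogg property, modulus of continuity,
nonlinear potential theory, Osgood condition, $\px$-harmonic,
regular boundary point, trichotomy, variable exponent.
}

\section{Introduction}

The $\px$-Laplace equation
\[
\dvg(p(x)|\nabla u|^{p(x)-2}\nabla u)=0,
\]
whose solutions minimize the energy $\int|\nabla u|^{p(x)}\,dx$, is the basic
example of an equation with nonstandard growth. Most of its potential theory
has been developed for log-H\"older continuous exponents, for which Harnack
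type inequalities hold uniformly over small scales. Since the work of
Zhikov~\cite{Zh95} it has been known that rougher exponents behave
differently: smooth functions need not be dense in the Sobolev space, and
minimizers can be discontinuous.

In this paper we find how much continuity of the exponent is needed for
solutions to attain their boundary values outside a set of capacity zero.
Throughout, $n\ge2$, $\Om\subset\R^n$ is a nonempty bounded open set, and an
\emph{exponent} is a measurable function $p$ on $\R^n$ with
$1<\inf p\le\sup p<\infty$. Let $Hf=H_\Om f$ be the solution of the Dirichlet
problem with boundary values $f$. A point $x_0\in\bdy\Om$ is \emph{regular} if
\begin{equation}\label{eq-reg}
\esslim_{\Om\ni y\to x_0}Hf(y)=f(x_0)\quad\text{for all }f\in C(\bdy\Om),
\end{equation}
and \emph{irregular} otherwise. For continuous solutions the essential limit is
an ordinary limit. We say that $p$ has the \emph{Kellogg property} if, for
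every $\Om$, the irregular boundary points form a set of zero $\px$-capacity.
(The precise definitions are in Section~\ref{sect-prelim}.)

For constant $p$ the Kellogg property goes back to Hedberg--Wolff~\cite{HW}.
For log-H\"older exponents it was obtained by
Latvala--Lukkari--Toivanen~\cite{LLT}, using the Wiener criterion of
Alkhutov--Krasheninnikova~\cite{AK04}, and by a more elementary method by
Adamowicz--Bj\"orn--Bj\"orn~\cite[Theorem~1.1]{ABB}. The latter paper is our
starting point. Harjulehto--Juusti~\cite{HJ} extended the result to generalized
Orlicz growth, under assumptions which for variable exponents again amount to
log-H\"older continuity.

By a \emph{modulus} we mean a continuous concave nondecreasing function
$\om\colon[0,\infty)\to[0,\infty)$ with $\om(0)=0$. An exponent \emph{has
modulus} $\om$ if $|p(x)-p(y)|\le\om(|x-y|)$ for all $x,y\in\R^n$.

\begin{thm}\label{thm-main}
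\textup{(The sharp Kellogg property)}
Let $p_0>1$ and let $\om$ be a modulus. Every exponent $p\ge p_0$ with modulus
$\om$ has the Kellogg property if and only if $p_0\ge n$ or
\begin{equation}\label{eq-Osgood}
\int_0^1 r^{\om(r)/p_0}\,\frac{dr}{r}=\infty.
\end{equation}
\end{thm}

Log-H\"older continuity corresponds to $r^{\om(r)}$ being bounded away from
zero. If $p_0<n$ and
\[
\om(r)=\kappa\,\frac{\log\log(1/r)}{\log(1/r)}\quad\text{for small }r,
\]
then the Kellogg property is guaranteed exactly when $\kappa\le p_0$.

For $p\ge n$ measurability is enough, see Proposition~\ref{prop-n}. The
sufficiency of \eqref{eq-Osgood} is a consequence of the following pointwise
result. Here $p^-_B$ and $p^+_B$ are the essential infimum and supremum of $p$
over $B$.

\begin{thm}\label{thm-pointwise}
Let $p$ be an arbitrary measurable exponent. Then the set of irregular points
$x\in\bdy\Om$ satisfying
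\begin{equation}\label{eq-pointwise}
\int_0^1 r^{-p^-_{B(x,r)}/p^+_{B(x,r)}}\,dr=\infty
\end{equation}
has zero $\px$-capacity.
\end{thm}

We prove this for generalized Orlicz growth (Theorem~\ref{thm-general}), which
requires no extra work. In that form it removes the assumption (A1) from the
theorem in \cite{HJ} and replaces (A1-$n$) by a pointwise integral condition.

The necessity of \eqref{eq-Osgood} can be seen in very simple domains, inside
which all solutions are continuous. Let $Q=(-3,3)^{n-1}\times(-1,1)$ and
$Q_+=(-3,3)^{n-1}\times(0,1)$.

\begin{thm}\label{thm-counter}
Let $1<p_0<n$ and let $\om$ be a modulus for which \eqref{eq-Osgood} fails.
Then there are a compact set $K\subset[0,1]^{n-1}\times\{0\}$, an exponent
$p\ge p_0$ with modulus $\om$ which is locally Lipschitz in $\R^n\setm K$, and
a set $E\subset K$ with $\Cpx(E)>0$, such that every point of $E$ is irregular
both for $Q_+$ and for $Q\setm K$.
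\end{thm}

Several other results are known beyond the log-H\"older class.
Zhikov~\cite{Zh04} proved the density of smooth functions under an integral
condition of the type \eqref{eq-Osgood}, with $n\om$ in place of $\om$.
Alkhutov--Krasheninnikova~\cite{AK08} obtained interior continuity, and
Alkhutov--Surnachev~\cite{AS} and Hadzhy--Voitovych~\cite{HV} gave sufficient
Wiener type conditions for regularity. In these three papers the constants
grow exponentially in a power of $r^{-\om(r)}$, which limits their use to
moduli of about the size $\log\log\log(1/r)/\log(1/r)$.

We use neither a Harnack inequality nor a Wiener test. Instead we run De
Giorgi's iteration around all points at once, with cut-off functions spread
over many scales, and at each step discard a set of small capacity.

The proof of Theorem~\ref{thm-counter} builds on the examples of the Lavrentiev
gap and of singular minimizers due to
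Balci--Diening--Surnachev~\cite{BDS20}, \cite{BDS}. From them we take the cones
over a Cantor set and the use of Young's inequality with large boundary data.
To obtain irregular boundary points we add a sparse sequence of layers in which
the exponent is lowered. These layers detach the upper cones from the boundary
condition.

Regularity of $x_0$ is the conjunction of the following two properties:
\begin{enumerate}
\item\label{it-a}
$\esslim_{\Om\ni y\to x_0}Hf(y)$ exists for all $f\in C(\bdy\Om)$;
\item\label{it-b}
$\essliminf_{\Om\ni y\to x_0}|Hf(y)-f(x_0)|=0$ for all $f\in C(\bdy\Om)$.
\end{enumerate}
The point is \emph{semiregular} if only \ref{it-a} holds, and \emph{strongly
irregular} if only \ref{it-b} holds. The \emph{trichotomy} is the assertion
that at least one of the two holds. It was proved for log-H\"older exponents in
\cite[Theorem~1.2]{ABB}, by means of the Kellogg property. The next result
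reduces it, for every exponent, to interior continuity.

\begin{thm}\label{thm-tri}
\textup{(Trichotomy)}
Let $p$ be a measurable exponent and $x_0\in\R^n$. The trichotomy holds at
$x_0$ for every $\Om$ with $x_0\in\bdy\Om$ if and only if $\Cpx(\{x_0\})>0$ or
$H_Df$ has an essential limit at $x_0$ for every bounded open $D\ni x_0$ and
every $f\in C(\bdy D)$.
\end{thm}

Section~\ref{sect-prelim} contains the definitions. In
Section~\ref{sect-balls} we construct the cut-off functions and prove a
capacitary estimate, which replaces the usual Lebesgue point theorem. The
iteration is carried out in Section~\ref{sect-sub} and applied to the Dirichlet
problem in Section~\ref{sect-kellogg}. Theorems~\ref{thm-counter}
and~\ref{thm-main} are proved in Section~\ref{sect-counter}, and
Theorem~\ref{thm-tri} in Section~\ref{sect-tri}.

\section{Preliminaries}\label{sect-prelim}

Let $\Phi\colon\R^n\times[0,\infty)\to[0,\infty)$ be measurable in $x$ and
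strictly convex in $t$, with $\Phi(x,0)=0$. We assume that there are $A\ge1$
and $1<q_0\le q<\infty$ such that
\begin{equation}\label{eq-growth}
A^{-1}\le\Phi(x,1)\le A\quad\text{and}\quad
A^{-1}\la^{q_0}\Phi(x,t)\le\Phi(x,\la t)\le A\la^q\Phi(x,t)
\end{equation}
for all $x$, $t$ and all $\la\ge1$. The main example is $\Phi(x,t)=t^{p(x)}$.
We write $r_B$ for the radius of an open ball $B$, $\la B$ for the concentric
ball of radius $\la r_B$, and $s'=s/(s-1)$. The letter $C$ denotes constants
which may change from line to line.

For $w\in W^{1,1}_{\rm loc}(\R^n)$ put
\[
\rho(w;E)=\int_E(\Phi(x,|w|)+\Phi(x,|\nabla w|))\,dx
\quad\text{and}\quad\rho(w)=\rho(w;\R^n).
\]
With the Luxemburg norm, $W=\{w:\rho(w)<\infty\}$ is a reflexive Banach space.
A sequence $w_i$ is bounded, or tends to zero, in $W$ if and only if the same
is true of $\rho(w_i)$. See Harjulehto--H\"ast\"o~\cite[Chapters~3 and~6]{HH}
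for these facts.

As in \cite{ABB}, we let $W_0(\Om)$ be the closure of the set of functions in
$W$ with compact support in $\Om$. Its elements vanish a.e.\ outside $\Om$. The
\emph{capacity} of $E\subset\R^n$ is
\[
\CP(E)=\inf\{\rho(w):w\in W\text{ and }w\ge1
\text{ a.e.\ in a neighbourhood of }E\}.
\]
For $\Phi=t^{p(x)}$ it is denoted by $\Cpx$. The abbreviation \emph{q.e.}\ means
outside a set of capacity zero.

Part (b) of the next lemma is a version of the squeezing lemma in \cite{ABB}.

\begin{lem}\label{lem-basic}
\begin{enumerate}
\item If $w_i$ is bounded in $W$ and $w_i\to w$ a.e., then $w_i\to w$ weakly in
$W$ and $\rho(w)\le\liminf_i\rho(w_i)$. In particular, $w\in W_0(\Om)$ if all
$w_i\in W_0(\Om)$.
\item If $w\in W$, $g\in W_0(\Om)$ and $|w|\le|g|$, then $w\in W_0(\Om)$.
\item Lipschitz functions vanishing outside $\Om$ belong to $W_0(\Om)$.
\item The capacity is countably subadditive.
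\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from reflexivity, Mazur's lemma and the convexity of $\rho$.
The other parts follow from (a). For (b), truncate $w$ at $\pm|g_i|$, where
$g_i\to g$ have compact support in $\Om$. For (c), use the functions
$(\pm w-1/i)_+$. For (d), take maxima of finitely many test functions with
values in $[0,1]$.
\end{proof}

Let $f\in\Lip_c(\R^n)$, i.e.\ $f$ is Lipschitz with compact support. We define
$Hf$ as the minimizer of $\int\Phi(x,|\nabla u|)\,dx$ among all
$u\in f+W_0(\Om)$. Thus $Hf\in W$ and $Hf=f$ a.e.\ outside $\Om$. By
Lemma~\ref{lem-basic}\,(b), competitors can be truncated at $\pm\sup|f|$. Hence
a bounded minimizer exists by reflexivity, and it is unique by strict
convexity.

The \emph{comparison principle} holds: if $f\le g+c$ on $\bdy\Om$, with
$c\in\R$, then $Hf\le Hg+c$ a.e.\ in $\Om$. Indeed, parts (a) and (c) of
Lemma~\ref{lem-basic} show that $w=(Hf-Hg-c)_+\chi_\Om\in W_0(\Om)$. The
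energies of $Hf-w$ and $Hg+w$ have the same sum as those of $Hf$ and $Hg$, so
$w=0$ by uniqueness. Consequently,
\begin{equation}\label{eq-contraction}
\|Hf-Hg\|_{L^\infty(\Om)}\le\sup_{\bdy\Om}|f-g|,
\end{equation}
and we define $Hf\in L^\infty(\Om)$ for $f\in C(\bdy\Om)$ by uniform
approximation. Regular points are defined by \eqref{eq-reg}. For log-H\"older
exponents all these notions agree with those in \cite{ABB}.

\begin{deff}
For a ball $B$ with $r_B\le1$, define $a_B>0$ and $\ga_B>0$ by
\[
a_B=\essinf_{x\in B}\Phi(x,1/r_B)=\esssup_{x\in B}\Phi(x,\ga_B).
\]
We call $x\in\R^n$ an \emph{Osgood point} if
$\int_0^1\ga_{B(x,r)}\,dr=\infty$.
\end{deff}

The number $\ga_B$ is well defined, since $t\mapsto\esssup_B\Phi(\cdot,t)$ is a
convex homeomorphism of $[0,\infty)$. For $\Phi=t^{p(x)}$ we have
$\ga_B=r_B^{-p_B^-/p_B^+}$, so the Osgood points are those satisfying
\eqref{eq-pointwise}. Convexity and \eqref{eq-growth} show that $a_B\ge1/A$ and
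that, for balls $B'\subset B$,
\begin{equation}\label{eq-mono}
a_{B'}\ge\frac{r_B}{r_{B'}}a_B\quad\text{and}\quad
\ga_{B'}\ge\ga_B\max\Bigl\{1,\Bigl(\frac{r_B}{Ar_{B'}}\Bigr)^{1/q}\Bigr\}.
\end{equation}

\section{Cut-off functions and a capacitary estimate}\label{sect-balls}

In this section we measure sets of scales by means of the weights $r_B\ga_B$.
The constants depend only on $n$, $A$, $q_0$ and $q$.

For $j=0,1,\ldots$, let $\cB_j$ consist of the balls of radius $2^{-j}$ with
centres in $2^{-j}(8n)^{-1}\mathbf{Z}^n$, and let $\cB=\bigcup_j\cB_j$. The
balls $\frac18B$, $B\in\cB_j$, cover $\R^n$, and each point lies in at most
$N=N(n)$ balls from $\cB_j$. If $\frac12B$ meets $\frac12B'$ and
$r_{B'}\le r_B/4$, then $B'\subset B$. Hence, for each $x$, the balls $B\in\cB$
with $x\in\frac12B$ can be divided into at most $2N$ \emph{chains}, in which
each ball contains the next one and has at least four times its radius. By
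\eqref{eq-mono}, both $a_B$ and $\ga_B$ grow at least geometrically along a
chain.

For $\cF\subset\cB$ we define the lower semicontinuous function
\[
S_\cF=\sum_{B\in\cF}r_B\ga_B\chi_{\frac14B}.
\]
Let $x$ be an Osgood point. Choose $B_j\in\cB_j$ with $x\in\frac18B_j$ and put
$\sigma_j=2^{-j}\ga_{B_j}$. Then
\begin{equation}\label{eq-Bj}
B(x,2^{-j-3})\subset\tfrac14B_j\quad\text{and}\quad
B_{j+1}\subset B_j\subset B(x,2^{1-j}).
\end{equation}
In particular, $\ga_{B(x,r)}\le\ga_{B_j}$ for $2^{1-j}\le r\le1$, by
\eqref{eq-mono}. It follows that
\begin{equation}\label{eq-sigma}
\sigma_{j+1}\ge\tfrac12\sigma_j\quad\text{and}\quad
S_\cB(x)\ge\sum_j\sigma_j=\infty.
\end{equation}

\begin{lem}\label{lem-cutoff}
Let $\cF\subset\cB$ and $0<\eps\le1$. There is an increasing sequence of
Lipschitz functions $0\le\eta_i\le1$, with compact supports in
$\bigcup_{B\in\cF}B$, such that $\eta_i\to1$ in $\{S_\cF>\eps\}$ and
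\[
\rho(\eta_i;E)\le C\eps^{-q}\sum_{B\in\cF}a_B|E\cap B|
\quad\text{for all measurable }E.
\]
Moreover, if $\sum_{B\in\cF}a_B|B|<\infty$, then $S_\cF<\infty$ q.e.
\end{lem}

\begin{proof}
Let $\varphi_B$ be a $4/r_B$-Lipschitz function with
$\chi_{\frac14B}\le\varphi_B\le\chi_{\frac12B}$. Exhaust $\cF$ by increasing
finite families $\cF_i$ and put
\[
\eta_i=\min\biggl\{1,\frac1\eps\sum_{B\in\cF_i}r_B\ga_B\varphi_B\biggr\}.
\]
Summing along the chains, we get for a.e.\ $x$ with $\eta_i(x)>0$ that
\[
|\nabla\eta_i(x)|\le\frac4\eps\sum_{B\in\cF_i}\ga_B\chi_{\frac12B}(x)
\le\frac C\eps\max\{\ga_B:B\in\cF_i\text{ and }x\in\tfrac12B\}.
\]
The estimate follows, since $\Phi(x,\ga_B)\le a_B$ and
$\Phi(x,\eta_i(x))\le A^2a_B$ for a.e.\ $x\in B$.

Testing the capacity with $\lim_i\eta_i$ gives
$\CP(\{S_\cF=\infty\})\le C\sum_{B\in\cF}a_B|B|$. The left-hand side is
unchanged when finitely many balls are removed from $\cF$, which proves the
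last claim.
\end{proof}

The next lemma counts the balls in which a function passes between two levels.
That $\beta<1$ is the source of the gain in our iteration. The final summation
is in the spirit of Hedberg~\cite{Hed}.

\begin{lem}\label{lem-packing}
There is $\beta=\beta(n,q_0)\in(0,1)$ with the following property. Let
$w\in W$, $l\in\R$, $0<h\le1$ and
\[
\theta_B=\frac{\min\{|\{w\le l\}\cap B|,|\{w\ge l+h\}\cap B|\}}{|B|}.
\]
Then
\[
\sum_{B\in\cB}a_B|B|\theta_B^\beta\le Ch^{-q}\rho(w).
\]
\end{lem}

\begin{proof}
Fix $1<\tau<\min\{q_0,n'\}$, put $\alpha=\tau/n'$ and fix $\beta\in(\alpha,1)$.
Let $g=|\nabla w|/h$ and $\tilde w=\min\{1,(w-l)_+/h\}$.

Let $B\in\cB$ have radius $r$. One of the functions $(2\tilde w-1)_+$ and
$(1-2\tilde w)_+$ vanishes on at least half of $B$. Call it $z$. Then
$0\le z\le1$, $|\nabla z|\le2g$ and $|\{z=1\}\cap B|\ge\theta_B|B|$. We apply
the Sobolev--Poincar\'e inequality in $W^{1,1}(B)$ to $z^q$, and then Young's
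inequality on the set where $rg\le1$. This gives
\[
\biggl(\fint_Bz^{qn'}dx\biggr)^{1/n'}\le C\fint_Bz^{q-1}rg\,dx
\le\frac12\fint_Bz^q\,dx+C\fint_B\min\{rg,(rg)^q\}\,dx.
\]
The first term on the right can be absorbed, by H\"older's inequality. Hence
\[
\theta_B^{1/n'}\le C\fint_B\min\{rg,(rg)^q\}\,dx.
\]
By \eqref{eq-growth}, for a.e.\ $x\in B$,
\[
A\Phi(x,g)\ge a_B\min\{(rg)^{q_0},(rg)^q\}\ge a_B\min\{rg,(rg)^q\}^\tau.
\]
Let $G=(\mathcal M(\Phi(\cdot,g)^{1/\tau}))^\tau$, where $\mathcal M$ is the
noncentred Hardy--Littlewood maximal operator. The last two displays show that
$a_B\theta_B^\alpha\le CG(x)$ for every $x\in B$. Also $\theta_B\le1$. As
$\beta/\alpha>1$ and $a_B$ grows at least by a factor $4$ at each step of a
chain, we obtain
\[
\sum_{B\in\cB}a_B\theta_B^\beta\chi_{\frac12B}(x)
\le\sum_{B\in\cB}a_B\min\Bigl\{1,\frac{CG(x)}{a_B}\Bigr\}^{\beta/\alpha}
\chi_{\frac12B}(x)\le CG(x).
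\]
Now integrate. Since $\mathcal M$ is bounded on $L^\tau$, we have
$\int G\,dx\le C\int\Phi(x,g)\,dx\le Ch^{-q}\rho(w)$.
\end{proof}

\begin{lem}\label{lem-cap}
Let $0\le w\in W$, let $h,\de,\eps\in(0,1]$, and let $\cF$ consist of all
$B\in\cB$ with $|\{w\ge h\}\cap B|\ge\de|B|$. Then
\[
\CP(\{S_\cF>\eps\})\le C\de^{-1}(\eps h)^{-q}\rho(w).
\]
If moreover $w\in W_0(\Om)$, then $S_\cF<\infty$ q.e.\ in $\R^n\setm\Om$.
\end{lem}

\begin{proof}
Replacing $w$ by $w/h$, we may assume that $h=1$. Let $E=\{w\le\frac12\}$ and
apply Lemma~\ref{lem-packing} with the levels $\frac12$ and $1$. For $B\in\cF$
we have $\theta_B^\beta\ge\theta_B\ge\de|E\cap B|/|B|$, and thus
\[
\sum_{B\in\cF}a_B|E\cap B|\le C\de^{-1}\rho(w).
\]
With $\eta_i$ from Lemma~\ref{lem-cutoff}, let
$\psi_i=\max\{\eta_i,\min\{2w,1\}\}$. Outside $E$ this function equals
$\min\{2w,1\}$, so
\[
\rho(\psi_i)\le\rho(\eta_i;E)+\rho(2w)\le C\de^{-1}\eps^{-q}\rho(w).
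\]
Since $\lim_i\psi_i=1$ in the open set $\{S_\cF>\eps\}$, the estimate follows
from Lemma~\ref{lem-basic}\,(a).

Assume next that $w_i\to w$ in $W$, where the $w_i$ have compact support in
$\Om$. Let $\cF_i$ be the family associated with $|w-w_i|$. If $x\notin\Om$,
then only finitely many balls from $\cB$ contain $x$ and meet $\supp w_i$.
Hence $\{S_\cF=\infty\}\setm\Om\subset\{S_{\cF_i}>1\}$ for every $i$, and the
capacity of the latter set tends to zero.
\end{proof}

\section{Upper bounds for subsolutions}\label{sect-sub}

\emph{In this section we assume that $D\subset\R^n$ is open, that $l_0\in\R$,
and that $v\in W$ satisfies the Caccioppoli inequality}
\begin{equation}\label{eq-cacc}
\rho(\eta^q(v-l)_+)\le C_0\,\rho(\eta;\{v>l\})
\end{equation}
\emph{for all $l\ge l_0$ and all Lipschitz functions $0\le\eta\le1$ with compact
support in $D$.}

\medskip

We begin with a crude form of De Giorgi's lemma, valid at every point.

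\begin{lem}\label{lem-DG}
If $x\in D$, $l\ge l_0$ and $\liminf_{r\to0}r^{-nq}|\{v>l\}\cap B(x,r)|=0$,
then $\esslimsup_{y\to x}v(y)\le l$.
\end{lem}

\begin{proof}
Let $h>0$ and $B(x,r)\Subset D$ with $r\le1$. Put
\[
r_i=\tfrac12(1+2^{-i})r,\quad m_i=l+(1-2^{-i})h\quad\text{and}\quad
Y_i=|\{v>m_i\}\cap B(x,r_i)|.
\]
Take $\eta$ with $\chi_{B(x,r_{i+1})}\le\eta\le\chi_{B(x,r_i)}$ and
$|\nabla\eta|\le2^{i+2}/r$, and let $w=\eta^q(v-m_i)_+$. Since
$t\le1+A\Phi(\cdot,t)$, the Sobolev inequality and \eqref{eq-cacc} yield
\[
2^{-i-1}hY_{i+1}^{1/n'}\le C\int|\nabla w|\,dy\le C(Y_i+\rho(w))
\le C2^{iq}r^{-q}Y_i.
\]
Thus $y_i=r^{-nq}Y_i$ satisfies $y_{i+1}\le(Ch^{-1}2^{i(q+1)}y_i)^{n'}$. It
follows that $y_i\to0$ if $y_0$ is below a positive threshold independent of
$r$. By assumption this is the case for some $r$, and then $v\le l+h$ a.e.\ in
$B(x,r/2)$. Finally, let $h\to0$.
\end{proof}

The following proposition is the main step. In its proof the cut-off functions
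vary only in balls where the current level set is very small. A related choice
of radial cut-off functions was used by Bella--Sch\"affner~\cite{BS} for
nonuniformly elliptic linear equations.

\begin{prop}\label{prop-key}
Let $\cL$ consist of all $B\in\cB$ with $|\{v>l_0\}\cap B|\le\frac12|B|$. Then
\[
\esslimsup_{y\to x}v(y)\le l_0
\]
for q.e.\ Osgood point $x\in D$ such that $S_\cL(x)=\infty$.
\end{prop}

\begin{proof}
Fix $0<h\le1$ and a ball $U_0\Subset D$. By countable subadditivity it suffices
to obtain the bound $l_0+2h$ for q.e.\ such point in $U_0$. The constants below
may depend on $h$ and $C_0$, but not on $k$. With $M=(5q+1)/(1-\beta)$, put
\[
l_k=l_0+(1-2^{-k})h,\quad h_k=2^{-k-2}h,\quad\eps_k=16^{-k}\quad\text{and}\quad
\de_k=2^{-Mk-1}.
\]
Note that $l_{k+1}=l_k+2h_k$.

\emph{Step} 1. \emph{The iteration.}
We construct open sets $U_k\subset D$ and functions $0\le w_k\in W$ such that
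$w_k=(v-l_k)_+$ in $U_k$. Let $w_0=\eta^q(v-l_0)_+$, where $\eta$ is a cut-off
function equal to $1$ on $U_0$. Given $U_k$ and $w_k$, let
\begin{align*}
\cG_k&=\{B\in\cB:B\subset U_k\text{ and }|\{v\ge l_k+h_k\}\cap B|<\de_k|B|\},\\
\cF_k&=\{B\in\cB:B\subset U_k\}\setm\cG_k,
\end{align*}
and set $U_{k+1}=\{S_{\cG_k}>\eps_k\}\subset U_k$.

Apply Lemma~\ref{lem-packing} to $w_k$ with the levels $h_k$ and $2h_k$. If
$B\in\cG_k$, then $w_k\le h_k$ on at least half of $B$, and therefore
$\theta_B=|\{v\ge l_{k+1}\}\cap B|/|B|<\de_k$. Hence
\[
\sum_{B\in\cG_k}a_B|\{v>l_{k+1}\}\cap B|\le C\de_k^{1-\beta}h_k^{-q}\rho(w_k).
\]
Let $\eta_i$ be given by Lemma~\ref{lem-cutoff} for $\cG_k$ and $\eps_k$, and
let $w_{k+1}=\lim_i\eta_i^q(v-l_{k+1})_+$. Then $w_{k+1}=(v-l_{k+1})_+$ in
$U_{k+1}$. By \eqref{eq-cacc}, Lemma~\ref{lem-basic}\,(a) and the choice of
$M$,
\[
\rho(w_{k+1})\le C(\eps_kh_k)^{-q}\de_k^{1-\beta}\rho(w_k)\le C2^{-k}\rho(w_k).
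\]
Consequently,
\begin{equation}\label{eq-decay}
\rho(w_k)\le C^k2^{-k(k-1)/2}\rho(w_0).
\end{equation}

\emph{Step} 2. \emph{The exceptional set.}
Lemma~\ref{lem-cap}, applied to $w_k$, and \eqref{eq-decay} show that
\[
\sum_k\CP(\{S_{\cF_k}>\eps_k\})
\le C\sum_k\de_k^{-1}(\eps_kh_k)^{-q}\rho(w_k)<\infty.
\]
Thus, for q.e.\ $x$ there is $k_0$ such that
\begin{equation}\label{eq-exc1}
S_{\cF_k}(x)\le\eps_k\quad\text{for all }k\ge k_0.
\end{equation}
Next apply Lemma~\ref{lem-packing} to $v$ with the levels $l_k$ and $l_k+h_k$.
For $B\in\cL\cap\cF_k$ we have $\theta_B\ge\de_k$, and so
$\sum_{B\in\cL\cap\cF_k}a_B|B|<\infty$. By Lemma~\ref{lem-cutoff}, for q.e.\
$x$,
\begin{equation}\label{eq-exc2}
S_{\cL\cap\cF_k}(x)<\infty\quad\text{for all }k\ge0.
\end{equation}

From now on let $x\in U_0$ be an Osgood point with $S_\cL(x)=\infty$ which
satisfies \eqref{eq-exc1} and \eqref{eq-exc2}. If $x\in U_k$, then all but
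finitely many of the balls in $\cB$ containing $x$ lie in $U_k$. Hence
$S_{\cG_k}(x)=\infty$ by \eqref{eq-exc2}, and $x\in U_{k+1}$. So $x$ belongs to
every $U_k$.

\emph{Step} 3. \emph{There is $c>0$, depending on $x$, such that
$B(x,c16^{-k})\subset U_k$ for all large $k$.}
Let $B_j$ and $\sigma_j$ be as in \eqref{eq-Bj} and \eqref{eq-sigma}. We define
integers $j_k$, $k\ge k_0$, such that
\begin{equation}\label{eq-jk}
B(x,2^{1-j_k})\subset U_k.
\end{equation}
Any sufficiently large $j_{k_0}$ will do. Given $j_k$, let $i\ge j_k$ be the
smallest integer with $\sigma_{j_k}+\dots+\sigma_i>2\eps_k$, and put
$j_{k+1}=i+4$. The balls $B_{j_k},\ldots,B_i$ lie in $U_k$. By
\eqref{eq-exc1}, those belonging to $\cF_k$ contribute at most $\eps_k$ to the
sum, so those belonging to $\cG_k$ contribute more than $\eps_k$. In view of
\eqref{eq-Bj}, $S_{\cG_k}>\eps_k$ in $B(x,2^{-i-3})$. This is \eqref{eq-jk} for
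$k+1$.

Suppose that $\sigma_{j_k}\le2\eps_k$ for all $k\ge k_0$. The minimality of $i$
and the inequality $\sigma_j\le2\sigma_{j+1}$ then give
\[
\sum_{j=j_k}^{j_{k+1}-1}\sigma_j\le2\eps_k+(16+8+4+2)\sigma_{j_{k+1}}
\le2\eps_k+60\eps_{k+1},
\]
which contradicts $\sum_j\sigma_j=\infty$. Therefore $\sigma_{j_k}>2\eps_k$ for
some $k\ge k_0$. For this $k$ we have $j_{k+1}=j_k+4$ and
$\sigma_{j_{k+1}}\ge\sigma_{j_k}/16>2\eps_{k+1}$. By induction,
$j_{k+1}=j_k+4$ for all large $k$, and the claim follows from \eqref{eq-jk}.

\emph{Step} 4. \emph{Conclusion.}
In $U_k\cap\{v>l_0+2h\}$ we have $w_k\ge h$, and so
$\Phi(\cdot,w_k)\ge A^{-2}h^q$. By Step~3 and \eqref{eq-decay},
\[
|\{v>l_0+2h\}\cap B(x,c16^{-k})|\le C\rho(w_k)=o(16^{-knq}),
\quad\text{as }k\to\infty.
\]
Lemma~\ref{lem-DG} now shows that $\esslimsup_{y\to x}v(y)\le l_0+2h$.
\end{proof}

\section{The Kellogg property}\label{sect-kellogg}

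In this section we prove the positive results. Theorem~\ref{thm-pointwise} is
the case $\Phi=t^{p(x)}$ of the following theorem.

\begin{thm}\label{thm-general}
Let $\Phi$ be as in Section~\ref{sect-prelim}. Then q.e.\ Osgood point in
$\bdy\Om$ is regular.
\end{thm}

\begin{proof}
Let $f\in\Lip_c(\R^n)$ and $u=Hf$. Fix rational numbers $l_0$ and $0<h\le1$,
and let $D=\{f<l_0-h\}$.

We first verify \eqref{eq-cacc} for $u$. Let $l$ and $\eta$ be as there. Then
$w=\eta^q(u-l)_+$ satisfies $0\le w\le|u-f|$, so $w\in W_0(\Om)$ by
Lemma~\ref{lem-basic}\,(b). As $u-l\le\sup u-l_0<\infty$, we have in
$E=\{w>0\}$ that
\[
|\nabla(u-w)|\le(1-\eta^q)|\nabla u|+\eta^q\,\frac{C|\nabla\eta|}{\eta}.
\]
Minimality, convexity and \eqref{eq-growth} give
\[
\int_E\Phi(x,|\nabla u|)\,dx
\le\int_E(1-\eta^q)\Phi(x,|\nabla u|)\,dx+C\int_E\Phi(x,|\nabla\eta|)\,dx.
\]
Hence
\[
\int_E\Phi(x,\eta^q|\nabla u|)\,dx\le\int_E\eta^q\Phi(x,|\nabla u|)\,dx
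\le C\rho(\eta;E).
\]
Since $w\le C\eta$ and $|\nabla w|\le\eta^q|\nabla u|+C|\nabla\eta|$ in $E$,
this proves \eqref{eq-cacc}.

Let $\cL$ be as in Proposition~\ref{prop-key}, with $v=u$. Let $\cF$ be as in
Lemma~\ref{lem-cap} for the function $|u-f|\in W_0(\Om)$, with $\de=\frac12$.
Every ball from $\cB$ contained in $D$ belongs to $\cL\cup\cF$, and
$S_\cF<\infty$ q.e.\ on $\bdy\Om$. By \eqref{eq-sigma}, $S_\cL(x)=\infty$ for
q.e.\ Osgood point $x\in D\cap\bdy\Om$. Proposition~\ref{prop-key} then gives
$\esslimsup_{y\to x}u(y)\le l_0$ for q.e.\ such point.

Varying $l_0$ and $h$, we get $\esslimsup_{y\to x}u(y)\le f(x)$ for q.e.\
Osgood point $x\in\bdy\Om$. The same applies to $-f$ and $H(-f)=-u$. Finally,
let $f$ run through a countable set whose restrictions are dense in
$C(\bdy\Om)$, and use \eqref{eq-contraction}.
\end{proof}

\begin{remark}
The condition (A1-$n$) in \cite{HJ} implies that $\ga_B\ge c/r_B$ for small
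balls, so that every point is an Osgood point. As an example, let
$\Phi=t^{q_0}+a(x)t^q$, where $a\ge0$ is bounded and $\alpha$-H\"older
continuous. Theorem~\ref{thm-general} gives the Kellogg property whenever
$q-q_0\le\alpha$, whereas the assumptions in \cite{HJ} correspond to
$q-q_0\le\alpha\min\{1,q_0/n\}$.
\end{remark}

For $p\ge n$ we can instead use the classical oscillation estimate on spheres.

\begin{prop}\label{prop-n}
Every measurable exponent $p\ge n$ has the Kellogg property.
\end{prop}

\begin{proof}
Let $f\in\Lip_c(\R^n)$, $u=Hf$ and $l_1<l_2<l_3$. As at the end of the previous
proof, it is enough to show that the Borel set
\[
E=\Bigl\{x\in\bdy\Om:f(x)<l_1\text{ and }\esslimsup_{y\to x}u(y)>l_3\Bigr\}
\]
has zero capacity.

Let $x\in E$ and choose $R$ so that $f<l_1$ in $B(x,R)$. Since
$u\in W^{1,n}_{\rm loc}(\R^n)$, for a.e.\ $r<R$ its trace on $\bdy B(x,r)$ is
continuous and satisfies Morrey's inequality
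\begin{equation}\label{eq-Morrey}
\Bigl(\osc_{\bdy B(x,r)}u\Bigr)^n\le Cr\int_{\bdy B(x,r)}|\nabla u|^n\,dS.
\end{equation}
The maximum of this trace exceeds $l_3$. Otherwise $(u-l_3)_+\chi_{B(x,r)}$
would belong to $W$, and to $W_0(\Om)$ by Lemma~\ref{lem-basic}\,(b).
Subtracting it from $u$ would not increase the energy, so it would vanish by
uniqueness, contradicting $x\in E$.

It now follows from \eqref{eq-Morrey} that $u>l_2$ on $\bdy B(x,r)$ for all
$r<R$ outside a set of finite measure with respect to $dr/r$. In particular,
$\{u\le l_2\}$ has density zero at $x$. As $u=f<l_2$ a.e.\ in $E$, Lebesgue's
density theorem shows that $|E|=0$.

Let $G\supset E$ be bounded and open. Cover $E$ by countably many balls
$B_i\subset G$ such that $f<l_1$ in $B_i$ and $u>l_2$ on $\bdy B_i$. Each
function $(l_2-u)_+\chi_{B_i}$ belongs to $W$. By Lemma~\ref{lem-basic}\,(a),
so does their supremum $\psi$, and $\rho(\psi)\le\rho(l_2-u;G)$. If $w\in W$
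has compact support in $\Om$, then
\[
\psi+|u-f-w|\ge l_2-l_1\quad\text{a.e.\ in }\bigcup_iB_i\setm\supp w,
\]
which is a neighbourhood of $E$. Both $|G|$ and $\rho(u-f-w)$ can be made
arbitrarily small, and thus $\Cpx(E)=0$.
\end{proof}

\section{Failure of the Kellogg property}\label{sect-counter}

\emph{In this section we assume that $1<p_0<n$ and that $\om$ is a modulus for
which \eqref{eq-Osgood} fails.}

\medskip

Then $\om(t)>0$ for $t>0$. Replacing $\om$ by $\min\{\om,\om(1)\}$, we may
assume that $\om$ is bounded. We write $x=(\bar x,y)\in\R^{n-1}\times\R$,
identify $\R^{n-1}$ with $\{y=0\}$, and denote the open balls in $\R^{n-1}$ by
$\Delta(\bar x,t)$. Put
\[
P(t)=p_0+\om(ct),\quad\text{where }c=\tfrac1{25}.
\]
We claim that
\begin{equation}\label{eq-conv}
\int_0^1t^{-p_0/P(t)}\,dt=\int_0^1t^{\om(ct)/P(t)}\,\frac{dt}t<\infty.
\end{equation}
Indeed, if $\om(ct)^2\log(1/t)\le1$, then
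$t^{\om(ct)/P(t)}\le et^{\om(ct)/p_0}\le C(ct)^{\om(ct)/p_0}$. Otherwise
$t^{\om(ct)/P(t)}\le\exp(-\sqrt{\log(1/t)}/\sup P)$. Both majorants are
integrable with respect to $dt/t$.

\begin{lem}\label{lem-Cantor}
There are a nondecreasing function $V\colon(0,1]\to(0,\infty)$ with
\begin{equation}\label{eq-V}
V(t)\ge t^{p_0/P(t)'}\quad\text{and}\quad\int_0^1V(t)t^{-p_0}\,dt<\infty,
\end{equation}
a compact set $K\subset[0,1]^{n-1}$ and a probability measure $\mu$ on $K$ such
that, with $d(\bar x)=\dist(\bar x,K)$,
\begin{equation}\label{eq-K}
|\{d\le3t\}|\le CV(t)\quad\text{and}\quad
\mu(\Delta(\bar x,t))\le\frac{Ct^{n-1}}{V(t)}
\end{equation}
for $0<t\le1$ and $\bar x\in\R^{n-1}$. Here $|\cdot|$ is the Lebesgue measure
in $\R^{n-1}$.
\end{lem}

\begin{proof}
Let
\[
V(t)=2^{p_0+1}\int_0^1s^{p_0/P(s)'}\min\{1,(t/s)^{n-1}\}\,\frac{ds}s.
\]
As $P$ is nondecreasing, the part of the integral over $[t/2,t]$ gives the
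lower bound in \eqref{eq-V}. Since $1<p_0<n$, we have
$\int_0^1t^{-p_0}\min\{1,(t/s)^{n-1}\}\,dt\le Cs^{1-p_0}$. The second part of
\eqref{eq-V} therefore follows from Fubini's theorem and \eqref{eq-conv}.

Let $N_j$ be the largest integer power of $2^{n-1}$ not exceeding
$2^{j(n-1)}V(2^{-j})/V(1)$. Since $V$ is nondecreasing and $V(t)/t^{n-1}$ is
nonincreasing, we have $N_0=1$ and $N_{j+1}/N_j\in\{1,2^{n-1}\}$. Start with
$K_0=[0,1]^{n-1}$ and, at each step, keep either one or all of the dyadic
children of every cube. This gives decreasing sets $K_j$ consisting of $N_j$
closed dyadic cubes of side $2^{-j}$. Let $K=\bigcap_jK_j$, and let $\mu$ be a
weak limit of the normalized Lebesgue measures on $K_j$. If
$2^{-j-1}<t\le2^{-j}$, then $|\{d\le3t\}|\le CN_j2^{-j(n-1)}$ and
$\mu(\Delta(\bar x,t))\le C/N_j$, which gives \eqref{eq-K}.
\end{proof}

We now define the exponent. By \eqref{eq-V} and monotonicity,
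$V(t)=o(t^{p_0-1})$ as $t\to0$. In particular, $|K|=0$ in $\R^{n-1}$. Let
$t_k>0$ satisfy
\begin{equation}\label{eq-tk}
t_1<\tfrac14,\quad t_{k+1}<\tfrac14t_k\quad\text{and}\quad V(t_k)<t_k^{p_0-1},
\quad k=1,2,\ldots.
\end{equation}
These numbers will be chosen in Lemma~\ref{lem-choice}, and no constants in
this section depend on them. Define $P_k$ by
\begin{equation}\label{eq-Pk}
V(t_k)=t_k^{P_k-1}.
\end{equation}
Since $V(t)\ge t^{P(t)-1}$ by \eqref{eq-V}, we have $p_0<P_k\le P(t_k)$.

Let $\zeta(s)=\min\{1,(2-s)_+\}$ and $\vartheta(s)=\min\{1,s-1,4-s\}$. For $y$
in $J_k=(t_k,4t_k)$ put
\[
\widetilde P(y)=(1-\vartheta(y/t_k))P(y)+\vartheta(y/t_k)P_k,
\]
and let $\widetilde P(y)=P(|y|)$ for all other $y\ne0$. Finally, set
\begin{equation}\label{eq-p}
p(\bar x,y)=p_0+\zeta\Bigl(\frac{4d(\bar x)}{|y|}\Bigr)(\widetilde P(y)-p_0)
\quad\text{for }y\ne0,
\end{equation}
and $p(\bar x,0)=p_0$. Thus $p=p_0$ where $d\ge|y|/2$, and $p=\widetilde P(y)$
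where $d\le|y|/4$ and $y\ne0$. Moreover, $\widetilde P\ge P_k$ in $J_k$, with
equality in $[2t_k,3t_k]$.

\begin{lem}\label{lem-modulus}
The exponent $p$ has modulus $\om$ and is locally Lipschitz in $\R^n\setm K$.
\end{lem}

\begin{proof}
The second claim is clear. By concavity,
$|d\widetilde P/dy|\le5\om(c|y|)/|y|$ a.e. The gradient of $\zeta(4d/|y|)$ has
length at most $6/|y|$. Hence
\[
0\le p-p_0\le\om(c|y|)\quad\text{and}\quad|\nabla p|\le11\,\om(c|y|)/|y|.
\]
Let $x_1$ and $x_2$ have last coordinates with $|y_1|\ge|y_2|$, and let
$r=|x_1-x_2|$. If $r\ge c|y_1|$, the first estimate gives
$|p(x_1)-p(x_2)|\le\om(r)$. Otherwise $|y_1|/2\le|y|\le|y_1|$ on the segment
between the points, and by concavity,
\[
|p(x_1)-p(x_2)|\le22\,r\,\frac{\om(c|y_1|)}{|y_1|}\le22c\,\om(r)\le\om(r).
\qedhere
\]
\end{proof}

In the rest of this section $\Phi=t^{p(x)}$. The next lemma shows that, because
of the layers $J_k$, the space $W_0(Q_+)$ imposes no condition on $K$.

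\begin{lem}\label{lem-density}
Let $g\in W_0^{1,p_0}(Q_+)$ be bounded, with
$\int_{Q_+}|\nabla g|^{p(x)}\,dx<\infty$. Then $g$, extended by zero, lies in
the closure of $C_0^\infty(Q_+)$ in $W$. In particular, $g\in W_0(Q_+)$.
\end{lem}

\begin{proof}
The function
\begin{equation}\label{eq-etak}
\eta_k=\min\{1,(\max\{|y|,d\}/t_k-2)_+\}
\end{equation}
vanishes near $K$. Its gradient has length at most $1/t_k$ and vanishes unless
$2t_k\le\max\{|y|,d\}\le3t_k$. At such points of $Q_+$ we have $p\le P_k$,
since either $d\ge y$ or $y\in[2t_k,3t_k]$. By \eqref{eq-K} and \eqref{eq-Pk},
\begin{equation}\label{eq-etak-energy}
\int_{Q_+}|\nabla\eta_k|^{p(x)}\,dx\le Ct_kV(t_k)t_k^{-P_k}=C.
\end{equation}
So $g\eta_k\to g$ weakly in $W$, by Lemma~\ref{lem-basic}\,(a). As closed
subspaces are weakly closed, it suffices to approximate $g\eta_k$.

This function is supported in a compact subset of $\overline{Q_+}\setm K$, near
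which $p$ is Lipschitz. After a partition of unity, convolve each piece with
mollifiers whose supports are shifted in a direction pointing into the box.
The resulting functions belong to $C_0^\infty(Q_+)$. They converge in $W$,
because mollifications converge in $L^\px$ for Lipschitz exponents, see
Diening--Harjulehto--H\"ast\"o--R\r u\v zi\v cka~\cite[Section~4.6]{DHHR}.
\end{proof}

For $L\ge1$, let $f\in\Lip_c(\R^n)$ be such that
\[
f(\bar x,y)=L\,(\min\{y,2(y-d(\bar x))\})_+\quad\text{in }\overline Q.
\]
Then $0\le f\le L$ in $\overline Q$, and $f$ vanishes on the lower half of $Q$
and on all faces of $Q_+$ except the top one. Let $u=H_{Q_+}f$. The constants
below are independent of $L$ as well.

\begin{lem}\label{lem-choice}
For every $L\ge1$, the numbers $t_k$ can be chosen so that
\[
\int_{Q_+}|\nabla u|^{p(x)}\,dx\le C_1L^{p_0}\quad\text{and}\quad
\int_{Q_+\cap\{y<4t_k\}}|\nabla u|^{p(x)}\,dx\le4^{-k},\quad k=1,2,\ldots.
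\]
\end{lem}

\begin{proof}
In $Q_+$, consider $F=f/y=L\zeta(2d/y)$. Its gradient has length at most $CL/y$
and vanishes unless $y/2\le d\le y$, in which case $p=p_0$. By \eqref{eq-V} and
\eqref{eq-K},
\[
\int_{Q_+}|\nabla F|^{p(x)}\,dx=\int_{Q_+}|\nabla F|^{p_0}\,dx
\le CL^{p_0}\int_0^1V(y)y^{-p_0}\,dy=:C_1L^{p_0}.
\]
The function $F-f$ tends to zero at every point of $\bdy Q_+\setm K$, so it has
zero trace.

Let $\cA$ be the set of all $w\in f+W_0^{1,p_0}(Q_+)$ such that $0\le w\le L$
and $\int_{Q_+}|\nabla w|^{p_0}\,dx\le C_1L^{p_0}+|Q_+|$. This set contains
$F$, is weakly compact in $W^{1,p_0}(Q_+)$ and does not depend on the $t_k$. By
Lemma~\ref{lem-density}, whatever the $t_k$ are,
\begin{equation}\label{eq-minA}
\int_{Q_+}|\nabla u|^{p(x)}\,dx\le\int_{Q_+}|\nabla w|^{p(x)}\,dx
\quad\text{for all }w\in\cA.
\end{equation}
Taking $w=F$ gives the first estimate. Together with the comparison principle
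and the inequality $s^{p_0}\le s^{p(x)}+1$, it also shows that $u\in\cA$.

Suppose that $t_1,\ldots,t_{k-1}$ have been chosen, where $k\ge1$. Let $p_k$ be
defined as in \eqref{eq-p}, but with $P$ modified only in $J_1,\ldots,J_{k-1}$.
Put
\[
I_k(t)=\min_{w\in\cA}\int_{Q_+\cap\{y>t\}}|\nabla w|^{p_k(x)}\,dx
\le I_k(0)\le C_1L^{p_0}.
\]
Then $I_k(t)\to I_k(0)$ as $t\to0$. To see this, let $w\in\cA$ be a weak limit
of minimizers along a sequence of $t$ tending to zero. By weak lower
semicontinuity,
\[
\int_{Q_+\cap\{y>s\}}|\nabla w|^{p_k(x)}\,dx\le\lim_{t\to0}I_k(t)
\quad\text{for every }s>0,
\]
and we can let $s\to0$. We may therefore choose $t_k$, subject to
\eqref{eq-tk}, so small that
\[
I_k(0)-I_k(4t_k)+|Q_+\cap\{y<4t_k\}|\le4^{-k}.
\]

The final exponent satisfies $p\le p_k$, with equality for $y\ge4t_k$. Using
\eqref{eq-minA} and $u\in\cA$, we get
\begin{align*}
\int_{Q_+}|\nabla u|^{p(x)}\,dx&\le I_k(0)+|Q_+\cap\{y<4t_k\}|,\\
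\int_{Q_+\cap\{y>4t_k\}}|\nabla u|^{p(x)}\,dx&\ge I_k(4t_k).
\end{align*}
Subtracting these gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-counter}]
For each $L$ we choose the $t_k$ as in Lemma~\ref{lem-choice}. The value of $L$
is fixed in Step~2. Let
\[
T=\{(\bar x,y):0<|y|<1\text{ and }d(\bar x)\le|y|/4\},\quad
T_k=T\cap\{y\in J_k\}\quad\text{and}\quad b=\frac{\chi_T}{V(|y|)}.
\]
By \eqref{eq-conv}--\eqref{eq-K},
\begin{equation}\label{eq-b}
\int_Tb^{P(|y|)'}\,dx\le C\int_0^1V(t)^{1-P(t)'}\,dt
\le C\int_0^1t^{-p_0/P(t)}\,dt<\infty.
\end{equation}
In $T_k$ we have $b\le1/V(t_k)$ and $p(x)'\le P_k'$. Since $V(t_k)<1$, it
follows from \eqref{eq-K} and \eqref{eq-Pk} that
\begin{equation}\label{eq-bk}
\int_{T_k}b^{p(x)'}\,dx\le Ct_kV(t_k)^{1-P_k'}=C.
\end{equation}

\emph{Step} 1. \emph{We have $\int_{Q_+}|\nabla u|b\,dx=o(L)$ as $L\to\infty$.}
By Young's inequality, for $\la>0$,
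\[
|\nabla u|b\le\la^{-1}|\nabla u|^{p(x)}+\la^{p(x)'-1}b^{p(x)'}.
\]
In $T_k$ we take $\la=2^{-k}$. Lemma~\ref{lem-choice} and \eqref{eq-bk} give
\[
\sum_k\int_{T_k}|\nabla u|b\,dx\le\sum_k(2^{-k}+C2^{-k/(\sup P-1)})\le C.
\]
In the rest of $T$ we have $p=P(|y|)$, and there we take $\la=RL^{p_0-1}$ with
$R\ge1$. Since $(p_0-1)(p_0'-1)=1$, we obtain
\[
\frac1L\int_{Q_+}|\nabla u|b\,dx\le\frac CL+\frac{C_1}R
+R^{p_0'-1}\int_T\la^{P(|y|)'-p_0'}b^{P(|y|)'}\,dx.
\]
As $P(|y|)'<p_0'$, the last integral tends to zero as $L\to\infty$, by
\eqref{eq-b} and dominated convergence. Now let $R\to\infty$.

\emph{Step} 2. \emph{Irregular points for $Q_+$.}
For $z\in K$, $y\ne0$ and a function $g$ on $\R^n$, let
\[
g_z(y)=\fint_{\Delta(z,|y|/4)}g(\bar x,y)\,d\bar x
=\fint_{\Delta(0,1/4)}g(z+|y|\xi,y)\,d\xi.
\]
If $g\ge0$ and $0<|y|<1$, then Fubini's theorem and \eqref{eq-K} give
\begin{equation}\label{eq-Fubini}
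\int_Kg_z(y)\,d\mu(z)\le C\int_{\R^{n-1}}g(\bar x,y)b(\bar x,y)\,d\bar x.
\end{equation}
If $w\in W^{1,1}_{\rm loc}(\R^n)$, then $w_z$, defined by means of traces, is
locally absolutely continuous for $y\ne0$, and $|dw_z/dy|\le2|\nabla w|_z$ a.e.

By Step~1 and \eqref{eq-Fubini}, we can fix $L$ so large that
\[
\int_K\int_0^1\Bigl|\frac{du_z}{dy}\Bigr|\,dy\,d\mu(z)\le\frac L4.
\]
Let $E$ be the set of those $z\in K$ for which the inner integral is at most
$L/2$. Then $\mu(E)\ge\frac12$. Since $u_z(1)=f_z(1)=L$, we have $u_z\ge L/2$
in $(0,1)$ for every $z\in E$. Thus
\begin{equation}\label{eq-irr}
\esslimsup_{Q_+\ni x\to z}u(x)\ge\tfrac12L>0=f(z)\quad\text{for all }z\in E.
\end{equation}

\emph{Step} 3. \emph{The capacity of $E$ is positive.}
Let $\psi\in W$ satisfy $\psi\ge1$ a.e.\ in a neighbourhood of $E$. If
$z\in E$, then $\psi_z(y)\ge1$ for $y<0$ close to $0$, and hence
$1\le\int_{-1}^0(|\psi_z|+|d\psi_z/dy|)\,dy$. Integrating over $E$, and using
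\eqref{eq-Fubini} and H\"older's inequality, we get
\[
\frac12\le C\int_{\{y<0\}}(|\psi|+|\nabla\psi|)b\,dx
\le C\|\psi\|_W\|b\chi_{\{y<0\}}\|_{L^{p'(\cdot)}}.
\]
The last norm is finite by \eqref{eq-b}, because $p=P(|y|)$ in $T\cap\{y<0\}$.
So $\|\psi\|_W$, and therefore $\rho(\psi)$, is bounded away from zero.

\emph{Step} 4. \emph{Irregular points for $Q\setm K$.}
Let $\tilde u=H_{Q\setm K}f$, which is nonnegative in $Q$ by the comparison
principle. The bounded function $g=(u-\tilde u)_+\in W$ vanishes a.e.\ outside
the box $Q_+$. Hence $g\in W_0^{1,p_0}(Q_+)$, and
$g\in W_0(Q_+)\subset W_0(Q\setm K)$ by Lemma~\ref{lem-density}. The energies
of $u-g$ and $\tilde u+g$ have the same sum as those of $u$ and $\tilde u$, so
$g=0$ by uniqueness. Thus $\tilde u\ge u$, and \eqref{eq-irr} holds for
$\tilde u$ too. Together with Lemma~\ref{lem-modulus} this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
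The necessity follows from Theorem~\ref{thm-counter}, and the case $p_0\ge n$
from Proposition~\ref{prop-n}. For the remaining case we drop the assumptions
of this section and suppose that \eqref{eq-Osgood} holds. Let $p\ge p_0$ have
modulus $\om$. For a ball $B$ of radius $r\le\frac12$ we have
$p_B^-/p_B^+\ge1-\om(2r)/p_0$, and so
\[
r^{-p_B^-/p_B^+}\ge r^{\om(2r)/p_0-1}\ge C^{-1}(2r)^{\om(2r)/p_0-1}.
\]
Hence \eqref{eq-pointwise} holds at every point, and
Theorem~\ref{thm-pointwise} applies.
\end{proof}

\begin{remark}
One may prefer to define the capacity and the Dirichlet problem using the
closure of $C_0^\infty(\R^n)$ in $W$ instead of $W$. This subspace is stable
under lattice operations, truncations, multiplication by bounded Lipschitz
functions and weak limits, which are the only operations used in proving
Theorem~\ref{thm-general}. That theorem therefore holds with these definitions
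too. So does Theorem~\ref{thm-counter}: by Lemma~\ref{lem-density} the solution
$u$ is unchanged and Step~4 still applies, while the capacity can only
increase.
\end{remark}

\section{Trichotomy}\label{sect-tri}

In this section $p$ is an arbitrary measurable exponent and $\Phi=t^{p(x)}$.
As in \cite{ABB}, we distinguish two cases according to whether the complement
of $\Om$ has zero capacity near $x_0$. The following two lemmas take the place
of the removability theorem and the Kellogg property used there.

\begin{lem}\label{lem-remove}
Let $D\supset\Om$ be bounded and open, with $\Cpx(D\setm\Om)=0$. Then
$\bdy D\subset\bdy\Om$ and $H_\Om f=H_Df$ a.e.\ for all $f\in C(\bdy\Om)$.
\end{lem}

\begin{proof}
Since $|D\setm\Om|=0$, we have $\overline D=\overline\Om$, which gives the first
claim. For the second it suffices to show that $W_0(D)=W_0(\Om)$. Take
$0\le\psi_i\le1$, equal to $1$ near $D\setm\Om$, such that $\psi_i\to0$ in $W$
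and a.e. If $w\in W$ is bounded and has compact support in $D$, then
$(1-\psi_i)w$ has compact support in $\Om$, so $w\in W_0(\Om)$ by
Lemma~\ref{lem-basic}\,(a). Such functions $w$ are dense in $W_0(D)$.
\end{proof}

\begin{lem}\label{lem-b}
Property \ref{it-b} from the introduction fails at $x_0\in\bdy\Om$ if and only
if $\Cpx(B\setm\Om)=0$ for some ball $B\ni x_0$.
\end{lem}

\begin{proof}
Assume that there is such a ball, and take a Lipschitz function $f$ supported
in $B$ with $f(x_0)=1$. Then $H_\Om f=H_{\Om\cup B}f=0$ by
Lemma~\ref{lem-remove}, so \ref{it-b} fails.

Conversely, assume that \ref{it-b} fails. By \eqref{eq-contraction} there are
$f\in\Lip_c(\R^n)$, $h>0$ and a ball $B\ni x_0$ such that $|Hf-f|\ge h$ a.e.\
in $B\cap\Om$. The function $w=\min\{1,|Hf-f|/h\}\in W_0(\Om)$ equals
$\chi_\Om$ a.e.\ in $B$. A Sobolev function taking only two values has zero
gradient, and $|B\cap\Om|>0$. Hence $w=1$ a.e.\ in $B$. Let $w_i\to w$ in $W$,
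where the $w_i$ have compact support in $\Om$. Then $w-w_i=1$ a.e.\ in
$B\setm\supp w_i$, and so $\Cpx(B\setm\Om)\le\rho(w-w_i)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tri}]
Suppose that both \ref{it-a} and \ref{it-b} fail at $x_0$ for some $\Om$. By
Lemma~\ref{lem-b}, $\Cpx(B\setm\Om)=0$ for some ball $B\ni x_0$, and in
particular $\Cpx(\{x_0\})=0$. By Lemma~\ref{lem-remove} with $D=\Om\cup B$,
there is $f$ such that $H_Df$ has no essential limit at $x_0$.

Conversely, suppose that $\Cpx(\{x_0\})=0$ and that $H_Df$ has no essential
limit at $x_0\in D$. The same two lemmas show that both properties fail for
$\Om=D\setm\{x_0\}$.
\end{proof}

Finally, we show that the trichotomy can fail for each of the moduli in
Theorem~\ref{thm-counter}. We do not claim that \eqref{eq-Osgood} is sufficient
for the trichotomy.

\begin{example}
Take $p$, $f$, $u$, $K$ and $E$ from the proof of Theorem~\ref{thm-counter}.
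Replace $p$ by $p(\bar x,|y|)$, which still has modulus $\om$. Let $\hat f$ be
odd in $y$ and equal to $f$ in $\overline{Q_+}$.

The functions $1-\eta_k$ from \eqref{eq-etak} equal $1$ near $K$, and by
\eqref{eq-etak-energy} they now tend weakly to zero in $W$. Mazur's lemma shows
that $\Cpx(K)=0$. By Lemma~\ref{lem-b}, property \ref{it-b} fails for
$Q\setm K$ at every point of $K$.

By Lemma~\ref{lem-remove}, $H_{Q\setm K}\hat f=H_Q\hat f$. This function is odd
in $y$ by uniqueness, so it has zero trace on $Q\cap\{y=0\}$.
Lemma~\ref{lem-density} and uniqueness then show that it equals $u$ in $Q_+$.
By \eqref{eq-irr} and oddness it has no essential limit at any point of $E$.
The points of $E$ are thus neither regular, semiregular nor strongly irregular
for $Q\setm K$.
\end{example}

\end{document}
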